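# Quantum rigidity of Hopf algebras: an elementary proof by convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu proved that a coaction on a Hopf algebra which preserves the product, unit and coproduct preserves the whole Hopf structure and is classical. We give a short, self-contained proof that treats actions and coactions together. It rests on two facts about inverses, applied in convolution algebras: invertible factors can be cancelled, and whatever commutes with an element commutes with its inverse. We also prove the categorical form of the theorem, recovering the antipode and the flip from weaker hypotheses.

## 1. Statements and earlier work

We work over a field $k$. Algebras and algebra maps are unital. Nothing is assumed finite-dimensional, and antipodes need not be bijective.

Suppose a bialgebra $B$ acts or coacts on $K$. It then does so diagonally on each $K^{\otimes n}$, and trivially on $K^{\otimes 0}=k$. A map between tensor powers of $K$ is *preserved* if it is a map of $B$-(co)modules.

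**Theorem 1.** *Let $(K,\mu,\eta,\Delta,\varepsilon,S)$ be a Hopf algebra. Let a bialgebra $B$ act or coact on $K$, preserving $\mu$, $\eta$ and $\Delta$. Then $\varepsilon$, $S$ and the flip of $K\otimes K$ are also preserved. Moreover:*

1. *A coaction factors through a commutative sub-bialgebra $B'\subseteq B$.*
2. *If $B$ is Hopf, the $B'$ in (1) can be taken to be a Hopf subalgebra. The coaction is then dual to an action of an affine group scheme on $K$ by Hopf algebra automorphisms.*
3. *An action factors through a cocommutative quotient bialgebra $B\twoheadrightarrow B'$.*
4. *If $B$ is Hopf, the $B'$ in (3) can be taken to be a Hopf quotient.*

*In each case the (co)action of $B'$ preserves the whole Hopf structure of $K$.*

Parts (1)–(3) are Chirvasitu's main theorem [C1, Theorem 0.2]. Part (4) was added in the sequel [C2, Corollary 1.2]. In [C1] the theorem is deduced from a categorical statement, [C1, Theorem 0.1], which is part (b) of the following.

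**Theorem 2.** *Let $H$ be a Hopf algebra in a symmetric, or just braided, monoidal category $(\mathcal C,\otimes,\mathbf 1,\tau)$. Let $\mathcal C'$ be a monoidal subcategory containing $\mu$ and $\Delta$.*

*(a) If $\mathcal C'$ contains the inverse of each of its arrows that is invertible in $\mathcal C$, then it contains $\eta\varepsilon$, $S$ and $\tau_{H,H}$.*

*(b) Suppose that $\mathcal C'$ contains $\eta$ or $\varepsilon$, and that for all arrows $\pi,s$ of $\mathcal C$,*
$$\pi s=\mathrm{id}\ \text{ and }\ s\pi\in\mathcal C'\quad\Longrightarrow\quad(s\in\mathcal C'\iff\pi\in\mathcal C').\tag{R}$$
*Then $\mathcal C'$ contains $\eta$, $\varepsilon$, $S$ and $\tau_{H,H}$.*

### Earlier work

Kasprzak, Sołtan and Woronowicz [KSW] proved that finite quantum groups have only classical symmetries. A graphical proof is given in [BGHP]. Budziński and Kasprzak [BK, Theorems 3.4–3.6] showed that a quantum family of Hopf algebra morphisms has commuting coefficients and respects counits and antipodes.

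The only proof of the full Theorem 1 known to me is that of [C1, C2]. It has four stages.

- The categorical theorem is transferred to coactions, using the free symmetric monoidal category on a Hopf object and a lemma on equifiers.
- Parts (1) and (3) use free commutative and cofree cocommutative bialgebras.
- Part (2) uses the Hopf envelope, and the theorem that the envelope of a commutative bialgebra is commutative [AMS]. That theorem is reproved in [C1] using matrix coalgebras, top exterior powers and $\mathcal O(GL_n)$.
- Part (4) uses the theorem that cocommutative bialgebra quotients of Hopf algebras are Hopf. Its proof uses extension of scalars, the structure of cocommutative coalgebras, and duals of comodules.

### What is new

The proof of Theorem 1 below uses none of these four stages, and does not use Theorem 2. It consists of two lemmas, each proved directly.

Lemma 3 handles the counit, antipode and flip with one convolution identity each, for actions and coactions at once. For coactions its statement is due to [BK]. The cancellation in its proof is the classical argument that $(ab)^2=a^2b^2$ forces $ab=ba$. That argument also underlies [S] and [KSW, Theorem 3.1], and I claim no novelty for it.

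Lemma 4 is the main simplification. It builds $B'$ from a *maximal commutative subalgebra* of $B$ or $B^*$. Such a subalgebra is its own centralizer, so stability under the antipode takes one line. This replaces the last three stages above. The construction is modelled on the Hopf centre and cocentre [A, CK], with a maximal commutative subalgebra in place of the centre.

The proof of Theorem 2(b) in [C1] is already short. Here the single formula $\mu W^n\Delta=\mathrm{id}^{*(n+2)}$, where $W$ is the Galois map, replaces its separate formulas for the antipode and counit and its appeal to duality. It also gives (a), which needs neither the unit, the counit, nor (R).

## 2. Proof of Theorem 1

We write $\Delta x=x_1\otimes x_2$ for coproducts, $\rho(x)=x_{[0]}\otimes x_{[1]}$ for a coaction, and $b\cdot x$ for an action. For a coalgebra $C$ and an algebra $R$, the space $\operatorname{Hom}(C,R)$ is an algebra under convolution, $(u*v)(x)=u(x_1)v(x_2)$. Its identity is $x\mapsto\varepsilon(x)1$.

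We use two textbook facts about antipodes. An algebra map $f$ out of a Hopf algebra has convolution inverse $f\circ S$. An antipode reverses products and coproducts.

The *coefficients* of a $B$-comodule $V$ are the elements $\varphi(x_{[0]})x_{[1]}$ of $B$, where $x\in V$ and $\varphi\in V^*$. The *coefficients* of a $B$-module $V$ are the elements $b\mapsto\varphi(b\cdot x)$ of the convolution algebra $B^*$.

### The coefficients commute

**Lemma 3.** *Under the hypotheses of Theorem 1, the counit, antipode and flip are preserved, and the coefficients of $K$ commute with one another.*

*Proof.* Let $R$ be an algebra and $u:K\to R$ a linear map. For a coaction or an action respectively, define
$$\hat u:K\to R\otimes B,\quad \hat u(x)=u(x_{[0]})\otimes x_{[1]},$$
$$\hat u:K\to\operatorname{Hom}(B,R),\quad \hat u(x)(b)=u(b\cdot x).$$
In both cases the target is an algebra. Since $\mu$ and $\eta$ are preserved, $\hat u$ is an algebra map whenever $u$ is. Preservation of $\Delta$ reads
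$$\Delta(x_{[0]})\otimes x_{[1]}=x_{1[0]}\otimes x_{2[0]}\otimes x_{1[1]}x_{2[1]},\qquad\text{respectively}\qquad \Delta(b\cdot x)=b_1\cdot x_1\otimes b_2\cdot x_2 .$$
Applying $u\otimes v$ and multiplying in $R$ gives
$$\widehat{u*v}=\hat u*\hat v\qquad\text{for all linear }u,v:K\to R .$$
We apply this rule to three identities.

*Counit.* Since $\varepsilon*\varepsilon=\varepsilon$, the map $\hat\varepsilon$ is a convolution idempotent. It is an algebra map, so it is convolution invertible. Hence $\hat\varepsilon(x)=\varepsilon(x)1$, which says that $\varepsilon$ is preserved.

*Antipode.* Since $S*\mathrm{id}=\eta\varepsilon$, we have $\hat S*\widehat{\mathrm{id}}=\widehat{\eta\varepsilon}$. By the previous step this is the convolution identity. The algebra map $\widehat{\mathrm{id}}$ has inverse $\widehat{\mathrm{id}}\circ S$. Hence $\hat S=\widehat{\mathrm{id}}\circ S$, which says that $S$ is preserved.

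*Flip.* We have $\Delta=\ell*r$, where $\ell(x)=x\otimes1$ and $r(x)=1\otimes x$. So $f=\hat\ell$, $g=\hat r$ and $h=\hat\Delta$ are algebra maps with $h=f*g$. Thus
$$h(xy)=f(x_1)\,f(y_1)g(x_2)\,g(y_2),\qquad h(x)h(y)=f(x_1)\,g(x_2)f(y_1)\,g(y_2).$$
These are equal, and the antipode cancels their outer factors:
$$f(y)g(x)=f(Sx_1)\,h(x_2y_1)\,g(Sy_2)=f(Sx_1)\,h(x_2)h(y_1)\,g(Sy_2)=g(x)f(y).$$
Written out, with $x$ and $y$ interchanged, this is
$$x_{[0]}\otimes y_{[0]}\otimes x_{[1]}y_{[1]}=x_{[0]}\otimes y_{[0]}\otimes y_{[1]}x_{[1]}$$
for a coaction, and
$$b_1\cdot x\otimes b_2\cdot y=b_2\cdot x\otimes b_1\cdot y$$
for an action. So the flip is preserved. Applying $\varphi\otimes\psi$ to the factor $K\otimes K$, for $\varphi,\psi\in K^*$, shows that any two coefficients commute. ∎

### Commuting coefficients suffice

**Lemma 4.** *Let $V$ be a comodule (respectively, a module) over a bialgebra $B$, and suppose its coefficients commute with one another. Then the coaction factors through a commutative sub-bialgebra $B'$ (respectively, the action factors through a cocommutative quotient bialgebra $B'$). If $B$ is Hopf, $B'$ can be taken to be a Hopf subalgebra (respectively, a Hopf quotient).*

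*Proof.* By Zorn's lemma, the coefficients lie in a maximal commutative subalgebra $M$ of $B$ (respectively, of $B^*$). By maximality, every element commuting with all of $M$ lies in $M$.

*Comodules.* Let $B'$ be the sum of all subcoalgebras of $B$ contained in $M$. Both $k1$ and $B'B'$ are subcoalgebras contained in $M$, so $B'$ is a sub-bialgebra. It is commutative because $M$ is.

Choose a basis $(e_i)$ of $V$ and write $\rho(e_j)=\sum_i e_i\otimes c_{ij}$. Then $\Delta c_{ij}=\sum_l c_{il}\otimes c_{lj}$, so the coefficients span a subcoalgebra. Hence $\rho(V)\subseteq V\otimes B'$.

Suppose $B$ has an antipode $S$. For $b\in B'$ and $m\in M$,
$$S(b)\,m=S(b_1)\,m\,b_2\,S(b_3)=S(b_1)\,b_2\,m\,S(b_3)=m\,S(b).$$
So the subcoalgebra $S(B')$ lies in $M$, and therefore in $B'$.

*Modules.* For $m\in M$ and $b\in B$ put $\delta_m(b)=m(b_1)b_2-m(b_2)b_1$. Let $J$ be the span of all these elements. It is a coideal, because
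$$\varepsilon\delta_m=0,\qquad \Delta\delta_m(b)=\delta_m(b_1)\otimes b_2+b_1\otimes\delta_m(b_2).$$
For $\varphi\in B^*$ we have $\varphi\circ\delta_m=m*\varphi-\varphi*m$. So $\varphi$ vanishes on $J$ exactly when $\varphi\in M$. Thus $(B/J)^*=M$ is commutative, and $B/J$ is cocommutative. Also every coefficient vanishes on $J$, so $J\cdot V=0$.

The action therefore factors through the quotient bialgebra $q:B\to B'=B/BJB$. This is cocommutative, being a quotient coalgebra of $B/J$.

Suppose $B$ has an antipode $S$. The equation $q\circ\delta_m=0$ says that $q$ commutes with $b\mapsto m(b)1$ in the convolution algebra $\operatorname{Hom}(B,B')$. Its inverse $q\circ S$ then does so too, that is, $q\circ S\circ\delta_m=0$. Hence $S(J)\subseteq BJB$, and $BJB$ is a Hopf ideal. ∎

### Conclusion

Lemma 3, followed by Lemma 4 with $V=K$, gives the required $B'$ in all four parts. The (co)action of $B$ on each $K^{\otimes n}$ factors through that of $B'$, so $B'$ preserves the same maps as $B$.

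For the last sentence of (2), put $G=\operatorname{Spec}B'$. For a commutative algebra $R$, let $\gamma\in G(R)=\operatorname{Alg}(B',R)$ act on $K\otimes R$ by the $R$-linear extension of $x\mapsto x_{[0]}\otimes\gamma(x_{[1]})$. The comodule axioms make this a group action, natural in $R$, whose dual coaction is $\rho$. Applying $\gamma$ to the preservation identities shows that it acts by Hopf algebra automorphisms. ∎

## 3. Proof of Theorem 2

We suppress associativity and unit constraints. Write $1=\mathrm{id}_H$ and $\tau=\tau_{H,H}$. The set $\mathcal C(H,H)$ is a monoid under $u*v=\mu(u\otimes v)\Delta$. Its identity is $\eta\varepsilon$, and $S$ is the inverse of $\mathrm{id}_H$.

(a) For $u:H\to H$ put
$$W_u=(1\otimes\mu)(1\otimes u\otimes1)(\Delta\otimes1).$$
In vector spaces this is $x\otimes y\mapsto x_1\otimes u(x_2)y$. The (co)associativity and (co)unit axioms give the standard identities
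$$W_uW_v=W_{u*v},\qquad W_{\eta\varepsilon}=\mathrm{id}_{H\otimes H},\qquad \mu W_u\Delta=\mathrm{id}_H*u*\mathrm{id}_H .$$
So the Galois map $W=W_{\mathrm{id}}=(1\otimes\mu)(\Delta\otimes1)$, which lies in $\mathcal C'$, has inverse $W_S$, and
$$\mu W^n\Delta=\mathrm{id}_H^{*(n+2)}\qquad(n\in\mathbb Z).$$
By hypothesis $W^{-1}\in\mathcal C'$. Hence $\mathcal C'$ contains
$$\eta\varepsilon=\mu W^{-2}\Delta\qquad\text{and}\qquad S=\mu W^{-3}\Delta .$$

For the flip we use Schauenburg's formula [S], as does [C1], and include its verification. Substitute the bialgebra axiom $\Delta\mu=(\mu\otimes\mu)(1\otimes\tau\otimes1)(\Delta\otimes\Delta)$ and regroup by (co)associativity:
$$\begin{aligned}(\mu\otimes\mu)(S\otimes\Delta\mu\otimes S)(\Delta\otimes\Delta)&=(\mu\otimes\mu)\big((S*\mathrm{id}_H)\otimes\tau\otimes(\mathrm{id}_H*S)\big)(\Delta\otimes\Delta)\\&=(\mu\otimes\mu)(\eta\varepsilon\otimes\tau\otimes\eta\varepsilon)(\Delta\otimes\Delta)\\&=\tau .\end{aligned}$$
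The left side lies in $\mathcal C'$, so $\tau$ does.

(b) Taking $\pi=s^{-1}$ in (R) shows that (a) applies. So $\eta\varepsilon$, $S$ and $\tau$ lie in $\mathcal C'$. Now (R) with $s=\eta$ and $\pi=\varepsilon$ shows that $\eta\in\mathcal C'$ if and only if $\varepsilon\in\mathcal C'$. ∎

## 4. Two by-products

Neither result below is needed for the proofs above.

**Corollary 5.** *If $B$ is Hopf, the hypothesis that $\eta$ is preserved can be dropped from Theorem 1.*

*Proof.* If $\mu$ and $\Delta$ are preserved, then so are $W$, $W^{-1}$ and $\eta\varepsilon=\mu W^{-2}\Delta$. The image $k1$ of $\eta\varepsilon$ is therefore a sub(co)module. So $\rho(1)=1\otimes p$ for a grouplike $p\in B$, or $b\cdot1=p(b)1$ for a character $p\in B^*$. Preservation of $\mu$ gives $p^2=p$. Since $B$ is Hopf, $p$ is invertible, so it is the identity. ∎

For bialgebras the hypothesis is needed. Take $K=k$, let $B$ be the monoid algebra of $\{1,p\}$ with $p^2=p$, and put $\rho(1)=1\otimes p$. This preserves $\mu$ and $\Delta$ but not $\varepsilon$.

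The envelope theorem used in [C1] is itself a consequence of Lemma 4. So is its dual, which was asked for in [AMS] and proved in [C2].

**Corollary 6** ([AMS], [C2]). *The free Hopf algebra on a commutative bialgebra is commutative. The cofree Hopf algebra on a cocommutative bialgebra is cocommutative.*

*Proof.* Let $j:D\to H$ be the universal bialgebra map from a commutative bialgebra $D$ to a Hopf algebra. The coefficients of the coaction $(\mathrm{id}\otimes j)\Delta$ on $D$ span $j(D)$, so they commute. By Lemma 4, $j(D)$ lies in a commutative Hopf subalgebra $H'$. Universality gives a map $H\to H'$ such that $H\to H'\hookrightarrow H$ is the identity. So $H=H'$.

Let $j:H\to D$ be the universal bialgebra map from a Hopf algebra to a cocommutative bialgebra $D$. The coefficients of the action $h\cdot d=j(h)d$ lie in the commutative algebra $j^*(D^*)$. By Lemma 4 the action, and hence $j$, factors through a cocommutative Hopf quotient $H'$. Universality gives a map $H'\to H$ such that $H\twoheadrightarrow H'\to H$ is the identity. So $H\cong H'$. ∎
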